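\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\adscp}{$AdS_{4}\times \mathbb{CP}^{3}$}
\newcommand{\ads}{$AdS_5\times S^5$}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\nq}{\mathsf q}

\begin{document}
\title{One-loop energy of the $AdS_4\times\mathbb{CP}^3$ folded string to all orders in the short string expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the type IIA folded string in \adscp\ with spin $\cS$ and angular momentum $\cJ$. We sum its zero point energies exactly, for all values of the charges. The result is an angular integral of $\log\Gamma$ functions, with one term for each positive root of $\mathfrak{osp}(6|4)$. We use it to prove that, after a shift of the energy, of $J$ and of the coupling, the one-loop squared energy is a convergent power series in $\cS$ and $\cJ^2$ that is linear in odd zeta values. This establishes at one loop, to all orders in the charges, the structure conjectured by Gromov and Sizov. We obtain in closed form the two highest zeta values at every order, and the $\cS^2$ term at finite $\cJ$. Finally, we extend the result to a family of states with odd spin.
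\end{abstract}

\section{Introduction}

The dimensions of short operators at strong coupling are closely related to the energies of semiclassical strings. In \ads, the one-loop energy of the folded string \cite{FT,GSSV}, combined with the exact slope \cite{Basso} and curvature \cite{GLSV}, fixed the first corrections to the Konishi dimension \cite{GV,GLSV}. The method rests on one assumption: at each order in the inverse tension, the squared energy is a polynomial in the spin $S$ and in $J^2$.

For the ABJM theory \cite{ABJM}, the corresponding one-loop calculation is due to Beccaria, Macorini, Ratti and Valatka \cite{folded,proc}. They gave an integral representation of the one-loop energy $E_1$ and found the term linear in $\cS$ exactly. Their main result is the expansion of $E_1$ through $\cS^3$, with each coefficient expanded through $\cJ^3$. It contains poles in $\cJ$ of growing order, powers of $\cJ$ of both parities, and $\log 2$.

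Gromov and Sizov \cite{GS} later computed the exact slope from the quantum spectral curve \cite{CFGT}. They observed that the known terms simplify after shifting $E$ and $J$ by $\frac12$ and the coupling by $\log 2$, and conjectured a polynomial structure in the shifted variables. Further results at fixed order in the coupling came from the numerical solution of the curve \cite{BCCT} and from the type IIA Virasoro--Shapiro amplitude \cite{CHZ}. Most recently, Drukker \cite{Drukker} obtained three more orders for the lightest state, using semiclassical input and assumptions similar to those of \cite{GS}. On the world-sheet side, the fluctuation determinants at $\cJ=0$ are known in terms of Lam\'e operators \cite{BDFPT,FGO} and have been expanded to finite order. To our knowledge, the short string expansion has not been determined to all orders, and its conjectured structure has not been proved, even at one loop.

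Here we solve both problems at one loop. Our main result is the formula (\ref{eq:main})--(\ref{eq:str}). It is exact in $\cS$ and $\cJ$ and, unlike the representation in \cite{folded,proc}, its integrand is analytic at the point where both charges vanish. Every coefficient of the short string expansion is then the average of a trigonometric polynomial. We do not compute higher loops, so we add no complete new order to the dimension of a single operator. We determine instead the one-loop part of every order.

The paper is organized as follows. Section \ref{sec:folded} collects the classical data and defines the sum over frequencies. Section \ref{sec:main} states and proves the main formula. The short string limit is treated in Section \ref{sec:short}, the slope and curvature in Section \ref{sec:slope}, and a check at large spin in Section \ref{sec:long}. The consequences for short states are in Section \ref{sec:marg}.

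\section{The folded string in \adscp}
\label{sec:folded}

We follow the conventions of \cite{folded,proc}, where $\cS=S/(4\pi g)$, $\cJ=J/(4\pi g)$ and $E=4\pi g\,\cE_0+E_1+\mathcal O(1/g)$. The algebraic curve \cite{GVcurve,GM} has two cuts $\pm[a,b]$, with $1<a<b$. In terms of the complete elliptic integrals $\mathbb K,\mathbb E$ of parameter $1-a^2/b^2$, the charges are
\begin{equation}
\cS=\frac{ab+1}{2\pi ab}(b\,\mathbb E-a\,\mathbb K),\quad
\cJ=\frac{\sqrt{(a^2-1)(b^2-1)}}{\pi b}\,\mathbb K,\quad
\cE_0=\frac{ab-1}{2\pi ab}(b\,\mathbb E+a\,\mathbb K).
\end{equation}
We introduce
\begin{equation}
\kappa=\frac{ab-1}{\pi b}\,\mathbb K,\qquad w=\frac{ab+1}{\pi b}\,\mathbb K,\qquad m=\Big(\frac{b-a}{b+a}\Big)^2,\qquad \mu=\kappa^2-\cJ^2 .
\end{equation}
A Landen transformation to the integrals $K(m)$, $E(m)$ gives
\begin{align}
& w^2=\cJ^2+\beta^2,\qquad \mu=m\beta^2,\qquad \cE_0=\kappa(1+s),\qquad \cS=w\,s, \nonumber\\
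& \beta=\frac{2K(m)}{\pi},\qquad s=\frac{E(m)}{(1-m)K(m)}-1 .
\label{eq:param}
\end{align}
We shall also need the usual relation $\kappa\,d\cE_0=w\,d\cS+\cJ d\cJ$ and the combination
\begin{equation}
\gamma=\kappa\,\cE_0-w\,\cS-\cJ^2=\mu-s\,(w^2-\kappa^2).
\label{eq:gamma}
\end{equation}
The quantities $\beta^2$, $\gamma$ and $s$ are convergent power series in $\mu$ with rational coefficients,
\begin{equation}
\beta^2=1+\frac{\mu}{2}+\frac{3\mu^2}{32}+\mathcal O(\mu^4),\quad
\gamma=\frac\mu2+\frac{\mu^2}{16}+\mathcal O(\mu^4),\quad
s=\frac\mu2+\frac{3\mu^2}{16}+\frac{3\mu^3}{64}+\mathcal O(\mu^4).
\label{eq:series}
\end{equation}

The quasi-momenta are $q_1(x)$, $q_2(x)=-q_1(1/x)$, $q_3=q_4=2\pi\cJ x/(x^2-1)$ and $q_5=0$. We need only the defining properties of $q_1$. It is odd and real analytic, with square root branch points at $\pm a,\pm b$. Its boundary values on $[a,b]$ add up to $2\pi$. The difference $q_1-q_3$ has no poles, and $q_1\simeq 2\pi(\cE_0+\cS)/x$ at infinity.

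We trade the half plane ${\rm Re}\,x>0$ for the plane of $\ve=\cJ(x^2+1)/(x^2-1)$, cut along $[-\cJ,\cJ]$. The cut $[a,b]$ becomes a segment $[\ve_b,\ve_a]$ to the right of $\cJ$, and $x\to1/x$ becomes $\ve\to-\ve$. With $f(x)=\sqrt{x-a}\sqrt{x+a}\sqrt{x-b}\sqrt{x+b}$, we define
\begin{equation}
p_i=\frac{q_i}{\pi},\qquad t=\frac{q_3}{\pi},\qquad y_1=-(w-\kappa)\frac{f(x)}{x^2-1},\qquad y_2(\ve)=-y_1(-\ve).
\end{equation}
The functions $p_1,p_2,t,y_1,y_2$ all behave as $\ve$ at infinity, and
\begin{equation}
t^2=\ve^2-\cJ^2,\qquad y_1^2=\ve^2-2c\,\ve+d,\qquad c=\frac{\kappa w}{\cJ},\qquad d=w^2+\mu .
\end{equation}
The product $t\,y_1\,dp_1/d\ve$ has no discontinuity on either cut and is therefore entire. Since $dp_1/d\ve=1+\mathcal O(\ve^{-2})$, it equals $\ve^2-c\,\ve$ plus a constant. The constant is fixed at $\ve=\cJ$, where $y_1=\kappa-w$ and $dp_1/dt=(\cE_0+\cS)/\cJ$. Using (\ref{eq:gamma}) we find
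\begin{equation}
dp_1=\frac{\ve^2-c\,\ve+\gamma}{t\,y_1}\,d\ve .
\label{eq:dp}
\end{equation}
Notice that ${\rm Re}\,p_1=0$ on $[-\cJ,\cJ]$ and ${\rm Re}\,p_1=1$ on $[\ve_b,\ve_a]$.

\subsection{Semiclassical quantization}

The two basic off-shell frequencies of \cite{folded,proc} become $2\kappa\,\Omega_A=y_1+w-\kappa$ and $2\kappa\,\Omega_B=\ve-\cJ$. For each heavy polarization, the mode condition reads $P=n$ and the frequency is $\kappa\,\Omega=\omega+{\rm const}$, as in the following table:
$$
\begin{array}{c|ccc}
 & P & \omega & \mbox{const}\\ \hline
(1,10) & p_1 & y_1 & w-\kappa\\
(2,9) & p_2 & y_2 & -w-\kappa\\
(1,9) & \frac12(p_1+p_2) & W=\frac12(y_1+y_2) & -\kappa\\
(3,7) & t & \ve & -\cJ\\
(1,7),(1,8) & \frac12(p_1+t) & \Phi_1=\frac12(y_1+\ve) & \frac12(w-\kappa-\cJ)\\
(2,7),(2,8) & \frac12(p_2+t) & \Phi_2=\frac12(y_2+\ve) & -\frac12(w+\kappa+\cJ)
\end{array}
$$
The last two rows are fermionic. We write $\omega^{(n)}$ for the value of $\omega$ at $P=n$, and $\ve_n=\sqrt{n^2+\cJ^2}$. The light modes are four bosons and two pairs of fermions. At mode number $n$, their frequencies are one half of those of $(3,7)$, $(1,10)$ and $(2,9)$ at mode number $2n$.

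As in \cite{folded}, the heavy mode $2n$ is grouped with the light mode $n$ \cite{GM}. The constants then add up to $\sum_{n\ge1}(-1)^n\mathcal C$, with $\mathcal C=1-\cJ/\kappa$, and this series is assigned the value $-\mathcal C/2$. The quantity to be computed is thus
\begin{equation}
E_1=-\frac{\mathcal C}{2}+\frac1\kappa\sum_{n=1}^\infty k_n,\qquad
k_n=W^{(n)}+\ve_n-2\Phi_1^{(n)}-2\Phi_2^{(n)}+
\begin{cases} y_1^{(n)}+y_2^{(n)}, & n\ \mbox{odd},\\ 2\,\ve_n, & n\ \mbox{even}.\end{cases}
\label{eq:def}
\end{equation}

Some low modes need a definition. The mode $n=1$ of $(1,10)$ sits at a branch point, so $y_1^{(1)}=0$. For $(1,9)$, $(1,7)$ and $(1,8)$, we shall see that $P$ is a single valued function of $\omega$ outside a few real gaps. Modes that are missing on the physical sheet are defined by solving $P=n$ in the $\omega$ plane. For $n=1$ the solutions are the two edges of a gap. They belong to the modes $n=\pm1$, and $\omega^{(1)}$ is their mean. These are the values picked up by a contour around $[a,b]$. The same convention is therefore implicit in the integral representation of \cite{folded}, which has no anomaly term for these polarizations.

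\section{Closed formula for the one-loop correction to the energy}
\label{sec:main}

The result is built from one closed plane curve $Z(\theta)=X(\theta)+i\,\Pi(\theta)$, with $0\le\theta\le2\pi$:
\begin{align}
&X=w-R,\qquad \Pi=\int_0^\theta\frac{\kappa w\cos\theta'-\cJ^2\cos^2\theta'-\gamma}{R(\theta')}\,d\theta',\nonumber\\
&R(\theta)=\sqrt{(w-\kappa\cos\theta)^2+\mu\sin^2\theta}.
\label{eq:Z}
\end{align}
By (\ref{eq:dp}), going counterclockwise around $[-\cJ,\cJ]$ we have $\ve=\cJ\cos\theta$, $t=i\cJ\sin\theta$, $y_1=-R$ and $p_1=i\,\Pi$. In particular, $\Pi$ is periodic. From $Z$ we form the curves
\begin{equation}
Z_c=\cJ e^{i\theta},\quad Z_\pm=\frac{Z\pm Z_c}{2},\quad
Z_o=\frac{Z(\theta)-Z(\theta+\pi)}{2},\quad Z_e=\frac{Z(\theta)+Z(\theta+\pi)}{2}.
\end{equation}
Let $\langle\cdots\rangle$ be the average over $\theta$. For any of these curves, with real part $X$ and imaginary part $\Pi$, we define
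\begin{equation}
I_n=-\Big\langle X'\arctan\frac{\Pi}{n}\Big\rangle,\qquad I_0=0,\qquad
\cL=\big\langle X'\,{\rm Im}\log\Gamma(1+i\,\Pi)\big\rangle .
\end{equation}
These functionals are unchanged by reparametrization, by an overall sign of the curve and by a real translation. Moreover $I_{-n}=-I_n$ and $I_{2n}[Z]=2I_n[Z/2]$.

Our main result is that, for all $1<a<b$,
\begin{align}
E_1&=-\frac12+\frac{1}{\kappa}\Big(\frac{\cJ}{2}+\gamma\log2+F\Big),\label{eq:main}\\
F&=w-1-I_1[Z]-\tfrac12 I_1[Z_e]+{\rm Str}\,\cL,\label{eq:F}
\end{align}
where
\begin{align}
{\rm Str}\,\cL={}&2\cL[Z]+\cL[Z_o]+\cL[Z_e]+\cL[Z_c]+4\cL[Z_c/2]\nonumber\\
&-4\cL[Z/2]-4\cL[Z_+]-4\cL[Z_-].
\label{eq:str}
\end{align}
The weights count the positive roots of $\mathfrak{osp}(6|4)$. There are four from $\mathfrak{sp}(4)$, six from $\mathfrak{so}(6)$, one of which gives the zero curve, and twelve fermionic ones. The rest of this section is the proof.

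\subsection{A dispersion relation}

We use a version of the standard Cauchy representation for the inverse quasi-momentum of a periodic operator (see e.g.\ \cite{KK}). Let $\Gamma_j$ be finitely many disjoint real segments in the plane of a variable $z$, labelled by distinct integers $j$. Let $P$ and $\omega$ be analytic outside them, with at most square root branch points at the endpoints. Assume that
\begin{equation}
{\rm Re}\,P=j\ \ \mbox{on}\ \Gamma_j,\qquad P=z+\mathcal O(1),\qquad \omega=P+\omega_\infty+\mathcal O(1/z).
\end{equation}
If the integer $n$ is not a label, the equation $P=n$ has exactly one solution, and
\begin{equation}
\omega^{(n)}=n+\omega_\infty+\sum_{j\neq n}D_j(n-j),\qquad
D_j(v)=\oint_{\Gamma_j}\frac{d\omega}{2\pi i}\,\log\Big(1-\frac{P-j}{v}\Big).
\label{eq:disp}
\end{equation}
Indeed, $P-n$ winds once at infinity. It does not wind around any $\Gamma_j$, where its real part is a non zero constant. Hence it has one zero. Now apply the residue theorem to $\omega\,d\log(P-n)$. The circle at infinity gives $n+\omega_\infty$, and an integration by parts on each $\Gamma_j$ gives $D_j$.

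Suppose next that $n$ is a label and $\Gamma_n=[e,e']$. Assume that near $\Gamma_n$ the function $\omega$ is analytic and $P-n=\sqrt{(z-e)(z-e')}\,h(z)$, with $h$ analytic. The square root uses up the winding at infinity. Thus $h$ does not vanish on $\Gamma_n$, and $P-n$ has no other zeros. The integral around $\Gamma_n$ equals $\frac12[\omega(e)+\omega(e')]$, so (\ref{eq:disp}) still holds, with $\omega^{(n)}$ the mean over the two edges.

Finally, suppose that around $\Gamma_j$ we have $\omega=X(\theta)+{\rm const}$ and $P-j=i\,\Pi(\theta)$, with $X$ even and $\Pi$ odd. The real part of the logarithm in (\ref{eq:disp}) drops out by parity, and $D_j(v)=I_v[X+i\,\Pi]$. The simplest example is $\ve_n=n+I_n[Z_c]$.

\subsection{On-shell frequencies}

\noindent{\bf The modes $(1,10)$ and $(2,9)$.} We take $z=\ve$, $P=p_1$ and $\omega=y_1$, with $\Gamma_0=[-\cJ,\cJ]$ and $\Gamma_1=[\ve_b,\ve_a]$. We call $y_\infty$ the constant at infinity and $H$ the function $D_1$. Exchanging the two sides of $\Gamma_1$ reverses $p_1-1$, $y_1$ and the orientation. Therefore $H$ is even. Since $y_2^{(n)}=-y_1^{(-n)}$, we have
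\begin{align}
y_1^{(n)}&=n+y_\infty+I_n[Z]+H(n-1),\qquad n\neq1,\nonumber\\
y_2^{(n)}&=n-y_\infty+I_n[Z]-H(n+1),\qquad n\ge1 .
\label{eq:y}
\end{align}
The edges of $\Gamma_0$ have $y_1=-w\pm\kappa$, so the case $n=0$ gives
\begin{equation}
y_\infty+H(1)=-w .
\label{eq:y0}
\end{equation}

\noindent{\bf The heavy fermions.} The variable $\Phi_1$ is a global coordinate on the two-sheeted surface of $y_1$, because $\ve=(4\Phi_1^2-d)/(4\Phi_1-2c)$. On the second sheet, $y_1\to-y_1$ and $p_1\to2-p_1$. There $P=1+\frac12(t-p_1)$, which is regular at $\ve=\infty$. Hence $P$ is analytic in the $\Phi_1$ plane outside the two images of $[-\cJ,\cJ]$.

On the image from the first sheet, ${\rm Re}\,P=0$ and the curve is $Z_+$. On the image from the second sheet, ${\rm Re}\,P=1$ and the curve is $-Z_-$. Using $\Phi_2^{(n)}=-\Phi_1^{(-n)}$, we obtain
\begin{align}
\Phi_1^{(n)}&=n+\tfrac12y_\infty+I_n[Z_+]+I_{n-1}[Z_-],\nonumber\\
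\Phi_2^{(n)}&=n-\tfrac12y_\infty+I_n[Z_+]+I_{n+1}[Z_-].
\label{eq:Phi}
\end{align}
The first gap is centered at $\Phi_1=-w/2$, so the case $n=0$ gives
\begin{equation}
2I_1[Z_-]=w+y_\infty .
\label{eq:Phi0}
\end{equation}

\noindent{\bf The mode $(1,9)$.} From $y_2^2-y_1^2=4c\,\ve$ we get $y_2-y_1=2c\,\ve/W$. It follows that
\begin{equation}
\ve^2\,(W^2-c^2)=W^2(W^2-d),\qquad t^2\,(W^2-c^2)=(W^2-\kappa^2)(W^2-w^2).
\label{eq:epsW}
\end{equation}
Equation (\ref{eq:dp}) and its image under $\ve\to-\ve$ give
$$
dP=\frac{\ve^2(W^2-c^2)+\gamma W^2}{t\,y_1y_2\,W}\,d\ve,\qquad dW=\frac{\ve\,(W^2-c^2)}{y_1y_2\,W}\,d\ve ,
$$
and therefore
\begin{equation}
\frac{dP}{dW}=\frac{W\,(W^2-d+\gamma)}{\sqrt{(W^2-\kappa^2)(W^2-w^2)(W^2-d)}} .
\label{eq:lame}
\end{equation}
This is the Lam\'e quasi-momentum of the transverse $AdS$ mode, cf.\ \cite{BDFPT}. Its gaps are $\Gamma_0=[-\kappa,\kappa]$ and $\Gamma_{\pm1}=\pm[w,\sqrt d\,]$.

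To find the labels, move $\ve$ from $\cJ$ to $\ve_b$, and then back to $\cJ$ on the second sheet of $y_1$. By (\ref{eq:epsW}), $W$ runs from $\kappa$ to $w$ without leaving this interval, while $P$ runs from $0$ to $1$. Since $\gamma<\mu$, this selects in (\ref{eq:lame}) the branch that tends to $1$ at infinity.

A loop around $[-\cJ,\cJ]$ on the first sheet goes once around $\Gamma_0$ and traces $Z_o$. On the second sheet, $W=\frac12[R(\theta)+R(\theta+\pi)]$ is even in $\ve$. The same loop then goes twice around $\Gamma_1$ and traces $-Z_e$. Both curves are closed, so the periods of (\ref{eq:lame}) around the gaps vanish. Thus $P(W)$ is single valued and odd, and
\begin{equation}
W^{(n)}=n+I_n[Z_o]+\tfrac12I_{n-1}[Z_e]+\tfrac12I_{n+1}[Z_e].
\label{eq:W}
\end{equation}

\subsection{Sum over modes}

We insert (\ref{eq:y}), (\ref{eq:Phi}) and (\ref{eq:W}) in (\ref{eq:def}) and sum up to $n=2\Lambda$. The terms linear in $n$ cancel. Only odd $n$ occur in (\ref{eq:y}), so the terms with $H$ telescope to $-H(2\Lambda)$, which tends to zero. After shifting $n\pm1\to n$, three boundary terms remain:
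\begin{itemize}
\item the value $y_1^{(1)}=0$ gives $-1-y_\infty-I_1[Z]$;
\item the fermions give $2I_1[Z_-]$, which is $w+y_\infty$ by (\ref{eq:Phi0});
\item the mode $(1,9)$ gives $-\frac12I_1[Z_e]$.
\end{itemize}
The constant $y_\infty$ cancels, and we obtain
\begin{align}
\sum_{n\ge1}k_n={}&w-1-I_1[Z]-\tfrac12I_1[Z_e]+\sum_{n\ge1}\Big\{I_n[Z_o]+I_n[Z_e]-4I_n[Z_+]-4I_n[Z_-]\nonumber\\
&\qquad+\big(1-(-1)^n\big)I_n[Z]+\big(2+(-1)^n\big)I_n[Z_c]\Big\}.
\label{eq:sum}
\end{align}
The sum of the second line up to $2\Lambda$ equals
$$
\sum_{n\le2\Lambda}\big(2I_n[Z]+I_n[Z_c]\big)+4\sum_{n\le\Lambda}\big(I_n[Z_c/2]-I_n[Z/2]\big).
$$
Euler's product for the Gamma function gives $\sum_{n\le\Lambda}I_n=M_0\log\Lambda+\cL+o(1)$, where $M_0=-\langle X'\Pi\rangle$ is the coefficient of $1/n$ in $I_n$.

The values of $M_0$ can be read at infinity. From (\ref{eq:dp}), $y_1-p_1=y_\infty+(\gamma+\cJ^2/2)/\ve+\cdots$, while $\ve-t=\cJ^2/(2\ve)+\cdots$. Also $H(n)=\mathcal O(n^{-2})$, because $H$ is even. Hence
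\begin{align}
&M_0[Z]=M_0[Z_o]+M_0[Z_e]=\gamma+\tfrac12\cJ^2,\nonumber\\
&M_0[Z_c]=\tfrac12\cJ^2,\qquad M_0[Z_+]+M_0[Z_-]=\tfrac12(\gamma+\cJ^2).
\label{eq:M0}
\end{align}
The sums cut at $2\Lambda$ produce $\gamma\log(2\Lambda)$, and those cut at $\Lambda$ produce $-\gamma\log\Lambda$. This proves (\ref{eq:main})--(\ref{eq:str}), and shows that ${\rm Str}\,M_0=0$.

The argument also applies to \ads. There the six rows of the table have multiplicities $1,1,2,4,4,4$, and there are no light modes. The term $H(1)$ now survives and is removed by (\ref{eq:y0}). The result is
\begin{align}
\kappa\,E_1^{AdS_5}={}&w-1-I_1[Z]-I_1[Z_e]+2\cL[Z]+2\cL[Z_o]+2\cL[Z_e]\nonumber\\
&+4\cL[Z_c]-8\cL[Z_+]-8\cL[Z_-].
\label{eq:ads5}
\end{align}

\section{Short string limit}
\label{sec:short}

For small charges all the curves are small. We define their moments by
\begin{equation}
M_k=\frac{(-1)^{k+1}}{2k+1}\,\big\langle X'\,\Pi^{2k+1}\big\rangle .
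\end{equation}
Then $I_n=\sum_{k\ge0}M_k/n^{2k+1}$ and $\cL=\gamma_EM_0+\sum_{k\ge1}\zeta(2k+1)M_k$. Euler's constant $\gamma_E$ cancels, and
\begin{align}
&F=F_0+\sum_{k\ge1}\zeta(2k+1)\,F_k,\qquad F_k={\rm Str}\,M_k\quad(k\ge1),\nonumber\\
&F_0=w-1-\sum_{k\ge0}\Big(M_k[Z]+\tfrac12M_k[Z_e]\Big).
\label{eq:zeta}
\end{align}

\medskip\noindent{\bf General structure}\medskip

\noindent{\em The function $F$ is a power series in $\cS$ and $\cJ^2$ that converges near the origin. Each $F_k$ has rational coefficients, is divisible by $\cS$, and starts at total degree $k+1$ in $(\cS,\cJ^2)$.}

To prove this, take $\kappa$ and $\cJ$ as independent variables. At the origin $R=1$. By (\ref{eq:series}) and (\ref{eq:Z}), $X$ and $\Pi'$ are holomorphic there, uniformly in $\theta$, and vanish at $\kappa=\cJ=0$. Their Taylor coefficients are rational polynomials in $\cos\theta$. The mean of $\Pi'$ is zero for real $\kappa>\cJ>0$, hence identically. It follows that each $M_k$ has rational Taylor coefficients and is bounded by $[{\rm const}\cdot(|\kappa|+|\cJ|)]^{2k+2}$. Thus (\ref{eq:zeta}) converges to a holomorphic function.

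The map $\kappa\to-\kappa$ replaces $Z(\theta)$ by $Z(\theta+\pi)$, and $\cJ\to-\cJ$ does the same to $Z_c$. Each of them exchanges the moments of $Z_+$ and $Z_-$ and preserves the others. Therefore $F_k$ is a series in $\mu$ and $\cJ^2$. At $\kappa=\cJ$ we have $Z=Z_o=Z_+=Z_c$, $Z_e=Z_-=0$ and $I_1[Z_c]=w-1$. So every $F_k$ vanishes at $\mu=0$. Finally, $\cS=ws$ can be inverted as a convergent series with rational coefficients, divisible by $\cS$:
\begin{equation}
\mu=2\cS-\cS\cJ^2-\tfrac52\cS^2+\tfrac34\cS\cJ^4+\tfrac72\cS^2\cJ^2+\tfrac{37}{8}\cS^3+\cdots .
\label{eq:mu}
\end{equation}
This completes the proof.

In particular, all the poles in $\cJ$ found in \cite{folded,proc} come from the prefactor $1/\kappa=(\cJ^2+\mu)^{-1/2}$ in (\ref{eq:main}). Their expansions at fixed $\cJ$ and at fixed $\cJ/\sqrt\cS$ are two ways of expanding this prefactor.

\medskip\noindent{\bf Highest zeta values at every order}\medskip

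\noindent For every $k\ge1$, up to terms of total degree $k+3$ in $(\cS,\cJ^2)$,
\begin{align}
F_k=\binom{1/2}{k+1}\bigg\{&3\kappa^{2k+2}+\cJ^{2k+2}
-\frac{\kappa^{2k+2}-\cJ^{2k+2}+(\kappa+\cJ)^{2k+2}+(\kappa-\cJ)^{2k+2}}{4^k}\nonumber\\
&+\frac{2k+1}{8}\,\mu^2\Big[2\kappa^{2k}-\frac{\kappa^{2k}+(\kappa+\cJ)^{2k}+(\kappa-\cJ)^{2k}}{4^k}\Big]\bigg\}.
\label{eq:tower}
\end{align}
To see this, expand (\ref{eq:Z}) through third order in $(\kappa,\cJ)$:
\begin{equation}
Z={\rm const}+\kappa\,e^{i\theta}+\frac\mu4\,e^{2i\theta}+\frac{\kappa\mu}{8}\big(e^{3i\theta}-e^{-i\theta}\big)+\cdots .
\end{equation}
Up to a constant, each curve has the form $re^{i\theta}+he^{2i\theta}+l(e^{3i\theta}-e^{-i\theta})+\cdots$, with $r,h,l$ of orders $1,2,3$. We evaluate $M_k$ using $\langle\sin^{j+2}\theta\rangle=\frac{j+1}{j+2}\langle\sin^j\theta\rangle$. The term linear in $h$ vanishes and the terms linear in $l$ cancel. Through order $2k+4$ we are left with
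\begin{equation}
M_k=\binom{1/2}{k+1}\Big[r^{2k+2}+2(2k+1)\,h^2\,r^{2k}\Big].
\end{equation}
The pair $(r,h)$ is $(\kappa,\mu/4)$ for $Z$, $(\kappa,0)$ for $Z_o$, $(0,\mu/4)$ for $Z_e$, $(\cJ,0)$ for $Z_c$, and $(\frac{\kappa\pm\cJ}{2},\mu/8)$ for $Z_\pm$. Summing with the weights (\ref{eq:str}) gives (\ref{eq:tower}).

Together with (\ref{eq:mu}), this formula reproduces the two highest zeta values in every coefficient of the main expansion of \cite{folded,proc}. For example, in the last coefficient given there, that of $\cS^3\cJ^3$ in $E_1$, it yields $\frac{98035}{16384}\zeta(7)+\frac{259455}{65536}\zeta(9)$.

\medskip\noindent{\bf Expansion at $\cJ=0$}\medskip

\noindent Since $R\ge w-\kappa>0$, formula (\ref{eq:F}) is regular at $\cJ=0$ for any spin. There $Z_\pm=Z/2$, so that
\begin{equation}
F_k=(2-3\cdot4^{-k})\,M_k[Z]+M_k[Z_o]+M_k[Z_e],\qquad k\ge1 .
\end{equation}
The series are shortest in the nome $\nq$ of $m$. One has $w=\vartheta_3^2$, $\mu=\vartheta_2^4$ and
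\begin{align}
s&=8\nq+48\nq^2+224\nq^3+864\nq^4+\cdots,\nonumber\\
\cS&=8\,(\nq+10\nq^2+56\nq^3+244\nq^4+914\nq^5+\cdots).
\label{eq:Sq}
\end{align}
We substitute $R=(w+\kappa)\,{\rm dn}\big(u\,|\,4\kappa w/(w+\kappa)^2\big)$ in (\ref{eq:Z}), and $W^2=d-\mu\,{\rm sn}^2(u|m)$ in (\ref{eq:lame}). In both cases $\Pi$ becomes a Jacobi zeta function. Up to a sign and a real constant, the curves are
\begin{align}
Z:&\quad X=4\sum_{n\ge1}\frac{\nq^{n/2}\cos n\varphi}{1+\nq^n},\qquad \Pi=4\sum_{n\ge1}\frac{\nq^{n/2}\sin n\varphi}{1-\nq^n},\nonumber\\
Z_e:&\quad X=\sqrt{d-\gamma+2\,\partial_\varphi\Pi},\qquad\ \Pi=4\sum_{n\ge1}\frac{\nq^{n}\sin n\varphi}{1-\nq^{2n}},
\end{align}
where $Z_e$ is traversed twice. The moments of $Z_o$ follow by inverting the large $W$ series of $P$ from (\ref{eq:lame}) and comparing with (\ref{eq:W}). Through $\nq^5$ we find
$$
\begin{array}{c|l|l}
k & M_k[Z] & M_k[Z_o]+M_k[Z_e]\\ \hline
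0 & 8\nq+16\nq^2+32\nq^3+32\nq^4+48\nq^5 & M_0[Z]\\
1 & -32\nq^2-192\nq^3-576\nq^4-1344\nq^5 & -32\nq^2-1856\nq^4+20992\nq^5\\
2 & 256\nq^3+2560\nq^4+12032\nq^5 & 256\nq^3+23552\nq^5\\
3 & -2560\nq^4-35840\nq^5 & -2560\nq^4\\
4 & 28672\nq^5 & 28672\nq^5
\end{array}
$$
together with
$$
M_0[Z_e]=16\nq^2-128\nq^3+1568\nq^4-21760\nq^5,\qquad M_1[Z_e]=-64\nq^4+512\nq^5 .
$$
As a check, these values satisfy two exact sum rules. One is (\ref{eq:W}) at $n=1$, where $W^{(1)}=\frac12(w+\sqrt d\,)$. The other is $I_2[Z]=w-1$, derived in Section \ref{sec:states}. The rational part of $F$ is
\begin{equation}
F_0=-4\nq+12\nq^2-32\nq^3-204\nq^4+7064\nq^5+\cdots .
\label{eq:F0q}
\end{equation}

\section{The slope and curvature functions}
\label{sec:slope}

We now keep $\cJ$ finite and set $w_0=\sqrt{1+\cJ^2}$. We write $\gamma\log2+F=f_1\,\mu+f_2\,\mu^2+\cdots$. From (\ref{eq:param}) and (\ref{eq:series}), $\mu=2\cS/w_0-(5+3\cJ^2)\cS^2/(2w_0^4)+\cdots$, and therefore
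\begin{equation}
E_1=-\frac{\mathcal C}{2}+\frac{2f_1}{\cJ w_0}\,\cS+\frac{1}{\cJ w_0^2}\Big[4f_2-\Big(\frac{2}{\cJ^2}+\frac{5+3\cJ^2}{2w_0^2}\Big)f_1\Big]\cS^2+\mathcal O(\cS^3).
\label{eq:curv}
\end{equation}
The two coefficients are
\begin{align}
f_1={}&-\frac{1}{4w_0}-\frac12\sum_{n\ge1}\frac{(-1)^n}{\ve_n},\label{eq:f1}\\
f_2={}&\frac{3-2\cJ^2}{64\,w_0^3}+\frac18\sum_{n\ge1}\bigg\{w_0^2v_n-u_n-\frac1{\ve_n^3}+\frac{1}{\cJ^2}\Big(\frac1{\ve_n}-\frac{w_0}{n}\Big)+\frac{1}{2w_0n}\nonumber\\
&\hspace{38mm}-(-1)^n\Big(w_0^2v_n+\frac{\cJ^2u_n}{2}-\frac1{\ve_n^3}\Big)\bigg\},\label{eq:f2}
\end{align}
where
\begin{equation}
u_n=\frac{n}{w_0\,\ve_n\,(nw_0+\ve_n)},\qquad
v_n=\frac{u_n}{2w_0}\Big(\frac1{w_0}+\frac{n+w_0\ve_n}{nw_0+\ve_n}\Big).
\end{equation}
The first gives the slope of \cite{folded,proc}. The second extends it to the next order in the spin.

For the derivation, let $\delta=w-\kappa\cos\theta$. Using (\ref{eq:series}) and $w^2-\kappa^2=1+\mathcal O(\mu)$, one checks by differentiation that
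\begin{equation}
Z=e^{i\theta}\Big[\kappa+\frac{i\mu\sin\theta}{2\delta}-\frac{i\mu^2\sin^3\theta}{8\delta^3}\Big]+\frac{i\mu^2\sin\theta\,(\kappa-w\cos\theta)}{16\,\delta^2}+\mathcal O(\mu^3).
\end{equation}
Thus $Z$, $Z_o$ and $Z_+$ have squared modulus $r^2+\mu^2\eta(\theta)+\mathcal O(\mu^3)$, with $r=\kappa$, $\kappa$ and $\frac12(\kappa+\cJ)$ respectively. By Green's theorem, $2\pi I_n$ is the integral of $n/(n^2+\Pi^2)$ over the region enclosed by the curve. Hence
\begin{equation}
I_n=\sqrt{n^2+r^2}-n+\frac{\mu^2}{2}\Big\langle\frac{n\,\eta}{n^2+\cJ^2\sin^2\theta}\Big\rangle+\mathcal O(\mu^3).
\end{equation}
Only the part of $\eta$ with period $\pi$ contributes. With $V=1+\cJ^2\sin^2\theta$, it is
\begin{equation}
\eta[Z_o]=\frac{\cJ^2\sin^2\theta}{8V},\qquad
\eta[Z]=\eta[Z_o]+\frac{w_0^2\sin^2\theta}{4V^2},\qquad
\eta[Z_+]=\frac{w_0^2\sin^2\theta}{16V}.
\end{equation}
The averages of $n\sin^2\theta/(n^2+\cJ^2\sin^2\theta)$ against $V^{-1}$ and $V^{-2}$ are $u_n$ and $v_n$. The curves $Z_e$ and $Z_-$ are of order $\mu$, so for them $I_n=M_0/n$ to this accuracy. By (\ref{eq:M0}), $M_0[Z_e]=\mu^2/(16w_0)$ and $M_0[Z_-]=w_0\mu^2/(32\cJ^2)$. Substitution in (\ref{eq:sum}) gives (\ref{eq:f1}) and (\ref{eq:f2}).

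At small $\cJ$, (\ref{eq:curv}) reproduces the $\cS^2$ terms of \cite{folded,proc}. These include $\frac{235}{128}-\frac{163}{128}\zeta(3)$ in the coefficient of $\cS^2\cJ^3$, which is not covered by (\ref{eq:tower}). Combining (\ref{eq:f1}), (\ref{eq:f2}) and (\ref{eq:F0q}), we also get
\begin{equation}
F_0=-\tfrac12\cS+\tfrac12\cS\cJ^2+\tfrac{13}{16}\cS^2-\tfrac12\cS\cJ^4-\tfrac{57}{32}\cS^2\cJ^2-\tfrac{53}{32}\cS^3+\cdots .
\end{equation}
This gives the term $-\frac{7}{32}\,\cS^3/\cJ$ in $E_1$, again in agreement with those papers.

\section{Long string limit}
\label{sec:long}

A leading order estimate at large spin tests the formula far from the short string region. For $\cJ=0$ and $m\to1$, we have $w\simeq\kappa\simeq\frac1\pi\log\cS$ and $\gamma\simeq\kappa^2$. Then $Z\simeq\kappa+2i\kappa\,e^{i\theta/2}$ is a half circle of radius $2\kappa$. It is closed by a vertical segment, which does not contribute. The arcs of $Z_o$ and $Z_e$ add up to a circle of radius $\sqrt2\,\kappa$.

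The weights (\ref{eq:str}) therefore reduce to circles of radii $2\kappa$, $\sqrt2\,\kappa$ and $\kappa$, with multiplicities $1$, $1$ and $-6$. For a large circle, Stirling's formula gives $\cL\simeq-\frac12r^2\log r+{\rm const}\cdot r^2$. Hence
\begin{equation}
F\simeq-\tfrac52\,\kappa^2\log2,\qquad E_1\simeq-\frac{3\log2}{2\pi}\,\log\cS .
\end{equation}
This is the algebraic curve value of \cite{GM}. Dropping the term $\gamma\log2$ in (\ref{eq:main}) gives the world-sheet value $-\frac{5\log2}{2\pi}\log\cS$ of \cite{MR,AAB,Krishnan}.

\section{Relation with the marginality condition}
\label{sec:marg}

Following \cite{GS}, let $\mathbf E=E+\frac12$, $\mathbf J=J+\frac12$ and $\mathbf g=4\pi g+\log2$. The shift of the coupling is the change of scheme discussed in \cite{MRT,Abbott}. The conjecture of \cite{GS} is that
\begin{equation}
\mathbf E^2=\mathbf J^2+\sum_{n,k\ge1}A_{n,k}(\mathbf J^2)\,S^n\,\mathbf g^{3-n-k},
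\label{eq:GS}
\end{equation}
with polynomials $A_{n,k}$.

The derivatives of the classical energy with respect to $J$ and $4\pi g$ are $\cJ/\kappa$ and $\gamma/\kappa$. The three shifts thus absorb exactly the terms of (\ref{eq:main}) other than $F$. From now on we set $\cS=S/\mathbf g$ and $\cJ=\mathbf J/\mathbf g$, and we obtain
\begin{equation}
\mathbf E^2=\mathbf g^2\,(\cJ^2+\mu)(1+s)^2+\mathbf g\,\mathcal G+\mathcal O(\mathbf g^0),\qquad \mathcal G=2\,(1+s)\,F .
\label{eq:E2}
\end{equation}
By Section \ref{sec:short}, both terms are convergent power series in $\cS$ and $\cJ^2$. At $\cS=0$ they reduce to $\mathbf J^2$ and $0$. Hence (\ref{eq:GS}) holds through one loop, to all orders in both charges. The coefficient of $\mathbf J^{2l}$ in $A_{n,2l+2}$ is that of $\cS^n\cJ^{2l}$ in $\mathcal G$. It is a rational combination of $1,\zeta(3),\dots,\zeta(2n+2l-1)$.

\subsection{Prediction for short states}
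\label{sec:states}

To use (\ref{eq:E2}) at finite $S$ and $J$, one must assume (\ref{eq:GS}) also at higher loops, which we have not proved. With this assumption, the term $S^n\mathbf g^{1-n}$ in $\mathbf E^2$ has coefficient $A_{n,2}$, where $\mathcal G|_{\cJ=0}=\sum_nA_{n,2}\,\cS^n$. The moments of Section \ref{sec:short} and (\ref{eq:Sq}) give
\begin{align}
A_{1,2}&=-1,\qquad A_{2,2}=\frac58-\frac94\zeta(3),\qquad
A_{3,2}=-\frac{19}{16}+\frac{39}{16}\zeta(3)+\frac{45}{16}\zeta(5),\nonumber\\
A_{4,2}&=\frac{1269}{512}-\frac{713}{128}\zeta(3)-\frac{175}{32}\zeta(5)-\frac{945}{256}\zeta(7),\label{eq:An2}\\
A_{5,2}&=-\frac{673}{128}+\frac{15695}{1024}\zeta(3)+\frac{14255}{1024}\zeta(5)+\frac{10745}{1024}\zeta(7)+\frac{5355}{1024}\zeta(9).\nonumber
\end{align}
The first two agree with \cite{GS,CHZ}. The third is implicit in \cite{folded,proc}, and the last two lie beyond the order computed there. The same moments, inserted in (\ref{eq:ads5}), give the known \ads\ value $\frac38-3\zeta(3)$ for the $\cS^2$ coefficient \cite{GV}.

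For every $k\ge1$, (\ref{eq:tower}) shows that $\zeta(2k+1)$ enters $\mathcal G|_{\cJ=0}$ with the coefficient
\begin{equation}
2\binom{1/2}{k+1}(2\cS)^{k+1}\Big[3\,(1-4^{-k})-\frac{11k+1-9k\,4^{-k}}{4}\,\cS+\mathcal O(\cS^2)\Big].
\end{equation}

The folded string describes even $S$. Odd spins lie on a different trajectory \cite{GS}, which we can reach with the frequencies already computed. Remove two units of spin, which lowers the energy by $2w/\kappa$. Then add the light fermions $(1,5)$ and $(1,6)$, with opposite mode numbers $\pm1$. Each carries spin $\frac12$ and energy $\Omega+\frac12$ \cite{GVcurve}. The two states obtained in this way have spin $S-1$ and the same flat space level as the folded string.

At one-loop order their energy is shifted by $(y_1^{(2)}-w)/\kappa$. Equations (\ref{eq:y}) and (\ref{eq:y0}) give $y_1^{(2)}=2-w+I_2[Z]$. Therefore (\ref{eq:E2}) holds for these states with
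\begin{equation}
\mathcal G^{\rm odd}=\mathcal G+2\,(1+s)\,\big(2-2w+I_2[Z]\big),
\end{equation}
which is again analytic in $\cS$ and $\cJ^2$.

Now let $\cJ\to0$ at fixed $m$. Both $c$ and $\ve_a-c=\beta\sqrt\mu/\cJ$ diverge, and (\ref{eq:dp}) gives $dp_1/dy_1\to1$ uniformly for $\ve>\ve_a$. Thus $y_1^{(2)}\to1$, which is the sum rule $I_2[Z]=w-1$. At $\cJ=0$ we obtain
\begin{equation}
\mathcal G^{\rm odd}-\mathcal G=2(1+s)(1-\beta)=-\cS+\frac{\cS^2}{8}-\frac{5\,\cS^3}{16}+\frac{359\,\cS^4}{512}-\frac{849\,\cS^5}{512}+\cdots .
\label{eq:odd}
\end{equation}
Keeping the two highest powers of $S$ at each order, we have
\begin{equation}
\mathbf E^2_{\rm odd}=2S\,\mathbf g+\Big(\frac32S^2-2S+\cdots\Big)+\frac1{\mathbf g}\Big[-\frac38S^3+\Big(\frac34-\frac94\zeta(3)\Big)S^2+\cdots\Big]+\cdots .
\end{equation}
This agrees with both even $\ell$ trajectories in eq.~(1.6) of \cite{CHZ}, with $S=\ell+2$, $\mathbf E=\Delta+\frac32$ and $\mathbf g=\sqrt\nu$. One of them contains the lightest unprotected operator.

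The identification with these trajectories rests on the quantum numbers and on this agreement; it is not a proof. If it is accepted, (\ref{eq:odd}) gives their one-loop part at every order in $1/\mathbf g$, and shows that it has the same zeta values as for even spin. We have not compared (\ref{eq:An2}) and (\ref{eq:odd}) with the higher fixed order coefficients in Appendix H of \cite{Drukker}, with which individual terms may overlap.

\end{document}
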